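# One dataset is enough: the first two moments of cryo-EM images determine the molecule when the pose distribution is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider single-particle cryo-EM with an unknown, non-uniform distribution of poses. For every angular bandlimit $L\ge4$ and every number of shells $S\ge 4L-2$, we prove that the mean and covariance of a single set of projection images generically determine the molecule up to rotation and reflection. The high-noise sample complexity is therefore $\sigma^4$, against $\sigma^6$ for uniform poses. If the in-plane angle is uniform, exactly one further solution exists, a contrast-inverted twin. The mean image at a second tilt removes both the twin and the reflection. With about $L^2/2$ shells, recovery takes polynomially many operations.

## 1. Introduction

Cryo-EM observes noisy tomographic projections of a molecule at unknown random poses. At high noise level $\sigma$, the number of images needed scales as $\sigma^{2k}$, where $k$ is the lowest moment order that identifies the molecule [2].

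For uniform poses, two moments are not enough (Kam [10]). Three moments identify a generic molecule locally [2, 7], and globally under structural assumptions (Balanov et al. [4], and earlier work cited there).

In experiments the pose distribution is non-uniform and unknown. Sharon, Kileel, Khoo, Landa and Singer [12] proposed that two moments should then suffice, as they do for cyclic shifts [1]. The best previous results on this problem are the following.

* Sharon et al. [12] proved uniqueness when the distribution is *known*. For an unknown distribution, they showed by computer, for a range of small bandlimits, that there are *finitely many* solutions.
* Kileel, Mickelin, Singer and Xu [11] proved uniqueness from *two datasets, one with uniform poses*. They assume that the $(L+1)^2$ radial functions are linearly independent, which requires at least $(L+1)^2$ shells.
* The paper [13] treats the second moment under non-uniform rotations *without the projection*. Bendory et al. [5] treat *sparse* molecules.
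* Hoskins et al. [9] reconstruct the molecule and the distribution jointly, without a global identifiability guarantee.

To my knowledge, neither uniqueness nor finiteness for general $L$ was known for one dataset with an unknown distribution. We prove both, using only $O(L)$ shells, and we find all the ambiguities.

**Approach.** Our use of second moments resembles the pooling principle of Yun, Caponera and Panaretos [15]. Products of measurements on the same particle, pooled over particles, are linear measurements of the second-moment tensor of a random field, and an unknown pose can be absorbed into that field. They use this to estimate conformational variability. We consider a field whose only randomness is the pose, and we factor the resulting tensor into a molecule and a law. Their use of two tilts also suggests the last part of Theorem A.

The factorization argument is new. It exploits the linearity of the tensor in the law, in three steps.

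1. Harmonics with the parity of $L-1$ leave finitely many candidates, and they never see the degree-$2L$ moments of the law.
2. Those moments can therefore vary freely. They contribute an arbitrary Hankel matrix to the covariance, so a surviving candidate must preserve the space of Hankel matrices.
3. Up to scale, only rotations preserve that space.

## 2. Model and results

We use the shell model of [2]. Let $H_l$ be the space of real spherical harmonics of degree $l$, and let $V=H_0\oplus\dots\oplus H_L$. A *molecule* is $F=(f_1,\dots,f_S)\in V^S$, where $f_s$ is the real (Hartley) form of its Fourier transform on the $s$-th shell. Write $F_l$ for the component of degree $l$, and $F_{\rm ev},F_{\rm odd}$ for the sums over even and odd degrees.

By the Fourier slice theorem, the image at pose $R\in SO(3)$ is
$$F_R(\varphi)=F(Rx_\varphi),\qquad x_\varphi=(\cos\varphi,\sin\varphi,0).$$
Its Fourier coefficients in $\varphi$ are denoted $\hat F_R(n)$. The pose has an unknown law $\pi$. The *first two moments* are $\mathbb E_\pi F_R$ and $\mathbb E_\pi[F_R\otimes F_R]$. We call $\pi$ *in-plane uniform* if it is right-invariant under rotations about $e_3$.

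Let $\rho$ be the law of the viewing direction $Re_3$. Let $\mathcal D_d$ be the affine space of real linear functionals on $H_0\oplus\dots\oplus H_{2d}$ that send $1$ to $1$. We regard $\rho$ as a point of $\mathcal D_L$. Probability laws fill a subset with nonempty interior. *Generic* means outside a proper real algebraic subset.

A rotation $Q$ acts by $Q\cdot F=F\circ Q^{-1}$ and $R\mapsto QR$, which leaves the images unchanged. Put
$$\mu=\mathbb E_\pi\hat F_R(0)=\sum_lP_l(0)\rho(F_l)\in\mathbb R^S,\qquad F^{a,b}=\mu+a(F_{\rm ev}-\mu)+bF_{\rm odd}\quad(a,b=\pm1),$$
where $P_l$ is the Legendre polynomial. Thus $F^{+,-}(x)=F(-x)$ is the mirror image. We call $F^{-,-}=2\mu-F$ the *twin*.

**Theorem A.** Let $L\ge4$ and $S\ge4L-2$. Let $(F,\pi)$ be such that $(F,\rho)\in V^S\times\mathcal D_L$ is generic. Let $(F',\pi')$ be any molecule and pose law with the same first two moments.

(a) After a rotation of $(F',\pi')$, we have $\rho'=\rho$ in $\mathcal D_L$ and $F'=F^{a,b}$ for some signs $a,b$.

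(b) If $\mathbb E_\pi\hat F_R(1)\neq0$, then $a=+1$. So $F'$ equals $F$ up to rotation and reflection.

(c) If $\pi$ is in-plane uniform, the four pairs $(F^{a,b},\pi)$ have the same first two moments, and the four molecules lie in distinct $SO(3)$-orbits. If $\pi'$ is also in-plane uniform and the mean images at one known tilt $\alpha\in(0,\pi/2)$ agree too, then $a=b=+1$.

The condition in (b) is the non-vanishing of a nonzero bilinear map in $F$ and the Fourier coefficients of $\pi$. Hence a generic molecule with a generic unknown pose law is determined up to $O(3)$.

**Corollary B.** Let $L\ge4$ and let $\rho$ be generic. Then (a) and (b) hold for *every* molecule whose $(L+1)^2$ radial coefficient functions are linearly independent. The set of radii may be finite or a continuum.

**Theorem C.** Let $L\ge4$, $S\ge(L+1)(L+2)/2$, and let $(F,\rho)$ be generic. Then $\rho$ and the four molecules $F^{a,b}$ can be computed from the exact moments, up to a common rotation. The computation solves one polynomial system of absolutely bounded size and then uses $\mathrm{poly}(L,S)$ arithmetic operations and square roots.

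**Theorem D.** Fix a generic pair $(F,\pi)$ as in Theorem A(b), and assume a known strict bound on $\|F\|$. Observe $N$ independent images $F_{R_i}+\sigma\xi_i$, with $\xi_i$ standard Gaussian and $\sigma\ge1$ known.

If $N/\sigma^4\to\infty$, there is an estimator with
$$\operatorname{dist}(\hat F,\,O(3)\cdot F)=O_P(\sigma^2/\sqrt N).$$
If $N/\sigma^4\to0$, there is a fixed molecule outside $O(3)\cdot F$ that is asymptotically indistinguishable from $F$, even when $\pi$ is known.

**Proposition E.** Let $L\ge4$, and let $\pi$ be in-plane uniform and known. In each of the following cases, a generic molecule shares its first two moments with infinitely many $O(3)$-orbits:

(i) $S\le L$;

(ii) $S\ge4L-2$, and $\rho$ has a density that is invariant under $v\mapsto-v$.

By (i), the shell count in Theorem A(a) is optimal up to a factor of 4. By (ii), augmenting a single in-plane uniform dataset with reflected images destroys identifiability.

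**Scope.** As in the theoretical work cited above, we ignore shifts and the contrast transfer function. Genericity concerns the moments of $\rho$ up to degree $2L$, so densities constrained to a smaller bandlimit are not covered. We do not treat $L\le3$. Constants depend on the instance, and Theorem C makes no claim about numerical conditioning.

## 3. The second moment as a family of forms

Let $Y_{l,m}$ be the standard complex harmonics, orthonormal for the uniform law $u$ on the sphere. Then $Y_{l,m}(x_\varphi)=c_{l,m}e^{im\varphi}$. The real number $c_{l,m}$ is nonzero exactly when $|m|\le l$ and $m\equiv l$, and $c_{l,-m}=(-1)^mc_{l,m}$. All congruences are mod 2.

For $f\in H_l$ we have $\hat f_R(n)=c_{l,n}\langle f,R\cdot Y_{l,n}\rangle$. Let $C_k:H_l\otimes H_{l'}\to H_k$ be the complexified Clebsch–Gordan projections, for $|l-l'|\le k\le l+l'$. Their direct sum is an isomorphism. For $f\in H_l$ and $g\in H_{l'}$,
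$$\hat f_R(n)\hat g_R(n')=c_{l,n}c_{l',n'}\sum_k\langle l,n;l',n'|k,n+n'\rangle\,\langle C_k(f\otimes g),R\cdot Y_{k,n+n'}\rangle.\tag1$$

For $h\in H_k$ we have $\langle h,R\cdot Y_{k,0}\rangle=h(Re_3)/\sqrt{2k+1}$. Hence the bilinear form $q_n^\rho(f,g)=\mathbb E_\pi[\hat f_R(n)\hat g_R(-n)]$ depends only on $\rho$ (compare [10, 12]):
$$q_n^\rho(f,g)=c_{l,n}c_{l',-n}\sum_k\frac{\langle l,n;l',-n|k,0\rangle}{\sqrt{2k+1}}\;\rho\big(C_k(f\otimes g)\big).\tag2$$
We use (2) to define $q_n^\rho$ for every linear functional $\rho$. Write $\rho_k$ for the degree-$k$ part of $\rho$.

View $F$ as the linear map $\mathbb R^S\to V$, $x\mapsto\sum x_sf_s$, and write $F^*q=q(F\cdot,F\cdot)$. The first two moments determine $\mu$ and all the matrices
$$G_n=F^*q_n^\rho .$$

We need two standard facts about Clebsch–Gordan coefficients with admissible indices [14, §8.5].

* **(CG1)** If $|m'|=l'$, then $\langle l,m;l',m'|k,m+m'\rangle\ne0$.
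* **(CG2)** $\langle l,m;l',m'|l+l'-1,m+m'\rangle$ is a nonzero number times $l'm-lm'$.

The forms have the following properties.

**(P1)** In a real basis, $q_n^\rho$ is Hermitian for real $\rho$. It sees only degrees $l\ge|n|$ with $l\equiv n$. Its $H_l\times H_{l'}$ block involves only the $\rho_k$ with $|l-l'|\le k\le l+l'$. Its entry at $(Y_{l,m},Y_{l',m'})$ involves only the numbers $\rho(Y_{k,m+m'})$.

**(P2)** On real vectors, $q_n^{\rho_{\rm ev}}=\operatorname{Re}q_n^\rho$ and $q_n^{\rho_{\rm odd}}=i\operatorname{Im}q_n^\rho$. Indeed, replacing $R$ by $R\operatorname{diag}(1,-1,-1)$ reverses $Re_3$ and conjugates $\hat f_R(n)$.

**(P3)** Let $J$ generate the rotations about $e_3$. Let $\zeta$ be the functional equal to $1$ on $Y_{1,0}$ and $0$ on the other basis vectors. For real $f,g$,
$$q_n^u(f,g)=\sum_l\gamma_{l,n}\langle f_l,g_l\rangle,\qquad q_n^\zeta(f,g)=i\sum_l\beta_{l,n}\langle f_l,Jg_l\rangle.$$
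Here $\gamma_{l,n}=c_{l,n}^2/(2l+1)$, and the $\beta_{l,n}$ are real. Both vanish for $l<|n|$, and $\beta_{l,l}\ne0$ for $l\ge1$. These are the cases $k=0,1$ of (2).

**(P4)** Write $X\cdot q=q(X\cdot,\cdot)+q(\cdot,X\cdot)$. For $A\in\mathfrak{so}(3)$ we have $A\cdot q_n^\rho=q_n^{\rho\circ A}$.

**(P5)** Fix $d$, and let $M(\rho)$ be the $H_d\times H_d$ block of $q_d^\rho$. By (CG1), $M$ is injective on functionals of degree at most $2d$. For $n\equiv d$ and $|n|\le d$,
$$q_n^\rho\big|_{H_d\times H_d}=w_n\sum_{k=0}^{2d}t_k(n)M(\rho_k),\tag3$$
where
$$w_n=\frac{c_{d,n}^2}{c_{d,d}^2}>0,\qquad t_k(n)=(-1)^{d-n}\frac{\langle d,n;d,-n|k,0\rangle}{\langle d,d;d,-d|k,0\rangle}.$$

Put $\lambda=k(k+1)$ and $a_n=(d-n)(d+n+1)$. The Casimir eigenvalue equation on the weight-zero part of $H_d\otimes H_d$ reads
$$a_n\big(t_k(n)-t_k(n+1)\big)+a_{n-1}\big(t_k(n)-t_k(n-1)\big)=\lambda t_k(n),\qquad |n|\le d.\tag4$$
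With $t_k(d)=1$, it gives
$$t_0(n)=1,\qquad t_1(n)=\frac nd,\qquad t_k(d-2)=1+\frac{\lambda(\lambda-8d+2)}{4d(2d-1)}.\tag5$$

**Lemma 1.** Let $d\ge3$ and $j\in\{0,1\}$. Suppose that a form $B$ satisfies $w_nt_j(n)B+q_n^\eta=0$ on $H_d\times H_d$ for $n=d,d-2,d-4$. Then $\eta_k=0$ for every $k\le2d$ with $k\ne j$.

*Proof.* The case $n=d$ gives $B=-M(\eta)$. Hence $\sum_k(t_k(n)-t_j(n))M(\eta_k)=0$. Since $M$ is injective, it suffices to show that for $k\ne j$ the function $h=t_k-t_j$ cannot vanish at all of $d,d-2,d-4$.

Suppose it does. The eigenvalue of $t_j$ is $2j$, so (5) forces $\lambda=8d-2-2j$. Put $\Delta=\lambda-2j\ne0$. Subtracting the recurrences (4) for $t_k$ and $t_j$ at $n=d-1,\ d-3,\ d-2$ gives
$$-2(d-j)h(d-1)=\Delta t_j(d-1),\qquad (6d-16+2j)h(d-3)=\Delta t_j(d-3),$$
$$-(4d-2)h(d-1)-(6d-6)h(d-3)=\Delta t_j(d-2).$$
Therefore
$$\frac{2d-1}{d-j}\,t_j(d-1)-\frac{3d-3}{3d-8+j}\,t_j(d-3)=t_j(d-2).$$
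For $j=0$, the left side is less than $1$ and the right side is $1$. For $j=1$, the equation becomes $(d+1)(3d-7)=3(d-1)(d-3)$, so $d=2$. Both cases are contradictions. ∎

**Lemma 2.** Let $1\le n\le l-2$ with $l\equiv n$. Let $\theta$ be the complex functional equal to $1$ on $Y_{l+n-1,2}$ and $0$ on the other basis vectors. Then $\theta$ is odd, and $q_n^\theta$ has zero right kernel on $H_l\times H_n$.

*Proof.* The vector $Y_{n,m}$ can pair only with $Y_{l,2-m}$, which exists because $|2-m|\le l$. By (2), (CG1) and (CG2), the pairing is a nonzero multiple of $2n-(l+n)m$. This is nonzero because $0<2n<l+n$. ∎

**Lemma 3.** Let $\mathcal A_0,\mathcal A_1$ be linear maps between finite-dimensional spaces. Put $K=\{x\in\ker\mathcal A_0:\mathcal A_1x\in\operatorname{im}\mathcal A_0\}$. Then $\dim\ker(\mathcal A_0+\varepsilon\mathcal A_1)\le\dim K$ for all small $\varepsilon\ne0$.

*Proof.* Otherwise there are unit vectors $x_\varepsilon\perp K$ in these kernels, along a sequence $\varepsilon\to0$. Each satisfies $\mathcal A_1x_\varepsilon\in\operatorname{im}\mathcal A_0$. A limit point is then a unit vector in $K\cap K^\perp$. ∎

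## 4. One parity class leaves finitely many candidates

Let $V_d=H_d\oplus H_{d-2}\oplus\cdots$. On $V_d^S\times\mathcal D_d$ define the polynomial map $\Phi_d(F,\rho)=(G_n)_{n\equiv d}$.

**Proposition 4.** Let $d\ge3$ and $S\ge4d-2$. At a generic point, the kernel of the differential of $\Phi_d$ is the tangent space to the rotation orbit. The fibre through a generic point is a finite union of orbits.

*Proof.* We first construct one point where the kernel has dimension at most 3.

Write $\mathbb R^S=H_d\oplus E$, so that $\dim E\ge2d-3$. Let $F$ be the identity on $H_d$. Let it map $E$ into $V_{d-2}$, with each component $E\to H_l$ onto. Take $\rho=u+\vartheta$ with $\vartheta$ odd.

A kernel vector $(\dot F,\eta)$ satisfies $\eta_0=0$ and
$$q_n^\rho(\dot Fx,Fy)+q_n^\rho(Fx,\dot Fy)+q_n^\eta(Fx,Fy)=0\qquad(n\equiv d).\tag6$$

*Step 1: the real part.* Restrict the real part of (6) to $x,y\in H_d$. By (P2), (P3) and Lemma 1 with $j=0$, we get $\eta_{\rm ev}=0$.

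The real part of (6) is now triangular in $(l,n)$. It gives
$$\langle\dot F_lx,F_ly\rangle+\langle F_lx,\dot F_ly\rangle=0\quad\text{for each } l.$$
Since $F_l$ is onto, $\dot F_l=X_lF_l$ for a skew-symmetric operator $X_l$ on $H_l$. Put $X=\bigoplus X_l$. The imaginary part of (6) becomes
$$F^*(X\cdot q_n^\vartheta+q_n^\eta)=0\quad(n\equiv d),\qquad\eta\text{ odd}.\tag7$$

Take $\vartheta=\zeta+\varepsilon\theta$, and write (7) as $(\mathcal A_0+\varepsilon\mathcal A_1)(X,\eta)=0$. Choose the real odd functional $\theta$ so that:

1. $\theta(Y_{k,\pm1})=0$ for $k\ne2d-1$;
2. $\theta(Y_{2d-1,1})\ne0$;
3. $q_n^\theta$ has zero right kernel on $H_d\times H_n$ for all $1\le n\le d-2$ with $n\equiv d$.

This is possible. Conditions 2 and 3 are Zariski open on the linear space defined by condition 1. Each is nonempty in its complexification, using Lemma 2 for condition 3.

Call the pairs $(A,-\zeta\circ A)$ with $A\in\mathfrak{so}(3)$ *trivial*. By (P4), they lie in the space $K$ of Lemma 3. We show that $K$ contains nothing else.

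*Step 2: the kernel of $\mathcal A_0$.* Let $\mathcal A_0(X,\eta)=0$. Lemma 1 with $j=1$ gives $\eta=\eta_1$. After subtracting a trivial pair, $\eta=c\zeta$.

The equation for $n=d$ is now $[J,X_d]+cJ=0$. Multiplying by $J$ and taking the trace gives $c=0$. Triangularity in (P3) then gives $[J,X_l]=0$ for every $l$.

So, modulo trivial pairs, $\eta=0$ and $X$ is diagonal in the basis $Y_{l,m}$. Write $XY_{d,m}=i\phi_mY_{d,m}$. Since $X$ is real, $\phi_{-m}=-\phi_m$.

*Step 3: the top degree.* Suppose such a pair $(X,0)$ lies in $K$. Then there are a block-diagonal $X'$ and an odd $\eta$ with
$$F^*(X\cdot q_n^\theta+X'\cdot q_n^\zeta+q_n^\eta)=0\qquad(n\equiv d).\tag8$$

For $n=d-2$, the restriction of (8) to $H_d\times E$ says that the bracket vanishes on $H_d\times H_{d-2}$. Consider its entries with $m+m'=1$. The first term vanishes there by condition 1 and (P1). The second vanishes by (P3). Hence (2) and (CG1) give
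$$\eta(Y_{k,1})=0\qquad(2\le k\le2d-2).$$

Next evaluate (8) at $(Y_{d,m},Y_{d,1-m})$, for $1-d\le m\le d$. By (3), the result is $w_n$ times a linear combination of $t_1(n)$ and $t_{2d-1}(n)$. These two functions are independent, since both equal $1$ at $n=d$, while $t_1(d-2)<1<t_{2d-1}(d-2)$ by (5). So the coefficient of $t_{2d-1}$ vanishes:
$$\big[i(\phi_m-\phi_{m-1})\theta(Y_{2d-1,1})+\eta(Y_{2d-1,1})\big]\,\langle d,m;d,1-m|2d-1,1\rangle=0.$$
By (CG2), the last factor is a nonzero multiple of $2m-1$. Thus $\phi_m-\phi_{m-1}$ is constant, and $X_d$ is a multiple of $J$. The pair $(J,0)$ is trivial, so we may assume $X_d=0$, after adjusting $\eta$ in (8).

*Step 4: the lower degrees.* Lemma 1, applied to (8) on $H_d\times H_d$, now gives $\eta=\eta_1$. On $H_d\times E$, equation (8) therefore reduces to
$$q_n^\theta(f,XFy)=0\qquad(f\in H_d,\ y\in E).$$
Take $n=d-2,d-4,\dots$ in turn. Condition 3 gives $X_nF_ny=0$ for $n\geq1$, so $X_n=0$. The block on $H_0$, if present, is zero by skew-symmetry.

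Hence $\dim K\le3$, and Lemma 3 provides the required point. Generic orbits have dimension 3, so the first assertion follows.

*Step 5: finiteness.* Let $r$ be the generic rank of $\Phi_d$. The image of the locus of smaller rank is semialgebraic of dimension less than $r$, by stratification [6]. The full image has dimension $r$. So the fibre through a generic point avoids that locus.

By the constant rank theorem, this fibre is a 3-manifold. It is algebraic, so it has finitely many components. At each of its points $(F',\rho')$, the matrix $G_d$ has rank $2d+1$. So $F'_d$ is onto, and the stabilizer in $SO(3)$ is trivial. Each orbit is thus a compact connected 3-manifold, hence a component of the fibre. ∎

## 5. Three rigidity lemmas

On $W_d=H_d\oplus H_{d-2}$ define the *reduced form*
$$\tilde q^\rho=q_{d-2}^\rho-w_{d-2}\big(t_{2d}(d-2)\operatorname{Re}q_d^\rho+i\,t_{2d-1}(d-2)\operatorname{Im}q_d^\rho\big).\tag9$$
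By (P1), (P2) and (3), it depends only on the part of $\rho$ of degree at most $2d-2$.

Put $g=\operatorname{Re}\tilde q^\rho$. When $g$ is nondegenerate on $W_d$ and on $H_{d-2}$, define $\Omega$ by $\operatorname{Im}\tilde q^\rho=g(\cdot,\Omega\,\cdot)$. Let $\Pi$ be the $g$-orthogonal projection onto $H_{d-2}$.

**Lemma 5.** Let $d\ge3$ and let $\rho$ be generic. Then $\Omega$ and $\Pi$ are defined, and only scalars commute with both. In particular, if $T\in GL(W_d)$ preserves $\tilde q^\rho$ and $H_{d-2}$, then $T=\pm I$.

*Proof.* The first assertion is a Zariski open condition, so one example suffices. Take $\rho=u+\zeta+\varepsilon\theta$, where $\theta$ is real, of degree $2d-3$, and nonzero on every $Y_{2d-3,m}$.

By (5), both $t_{2d}(d-2)$ and $t_{2d-1}(d-2)$ exceed $1$. So by (P3) and (3), $g$ is block diagonal, and each block is a nonzero multiple of the inner product. Likewise $\Omega=\Omega_0+\varepsilon\Omega_1$, where $\Omega_0$ is a nonzero multiple of $J$ on each block.

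The operators commuting with $\Pi$ are the block-diagonal ones. Apply Lemma 3 to $T\mapsto[T,\Omega]$ on this space. Let $T\in K$. Then $T$ commutes with $J$, so it is diagonal in the basis $Y_{l,m}$. Also, the off-diagonal blocks of $[T,\Omega_1]$ vanish.

By (CG1) and (CG2), $\Omega_1Y_{d-2,m'}$ has a nonzero coefficient on $Y_{d,-m}$ whenever $(d-2)m\ne dm'$. For each such pair, the two corresponding diagonal entries of $T$ agree. These pairs form a complete bipartite graph with a partial matching removed. Its parts have at least 3 and 7 vertices, so it is connected. Hence $T$ is scalar.

Finally, a real operator preserving $\tilde q^\rho$ and $H_{d-2}$ commutes with $\Omega$ and $\Pi$. It also preserves $g$, so the scalar is $\pm1$. ∎

Take $d=L$ in (P5), and let $\mathcal H=\{M(\eta):\eta=\eta_{2L}\}$.

**Lemma 6.** If $T\in GL(H_L)$ satisfies $T^*\mathcal H=\mathcal H$, then $Tf=c\,f\circ Q$ for some real $c\neq0$ and some $Q\in SO(3)$.

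*Proof.* Restrict harmonic polynomials to the cone $\{z\in\mathbb C^3:z\cdot z=0\}$. Its projectivization is a smooth conic. Parametrizing the conic identifies $H_l\otimes\mathbb C$ with the binary forms of degree $2l$. By equivariance, $C_{2L}$ becomes a nonzero multiple of multiplication. So $\mathcal H\otimes\mathbb C$ is the space of Hankel forms.

The Hankel forms of rank one are the multiples of $\mathrm{ev}_z\otimes\mathrm{ev}_z$, with $z$ on the cone [8, Lecture 9]. Therefore $T^*$ preserves the rational normal curve $\{[\mathrm{ev}_z]\}$, and it induces an automorphism of the conic.

Every such automorphism comes from a unique $Q\in SO(3,\mathbb C)$. A linear map fixing each point of a rational normal curve is scalar. Hence $(Tf)(z)=c\,f(Qz)$ on the cone, for a unique pair $(c,Q)$. Since $T$ is real, $(\bar c,\bar Q)$ is another such pair. So $c$ and $Q$ are real. ∎

The last lemma is a downward frequency march. An analogous step for third moments appears in [4].

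**Lemma 7.** Let $S\ge4L-2$, let $(F,\rho)$ be generic, and let $1\le n\le L-2$. Then $F_n$ is determined, through a linear system, by $G_n$, $\rho$, and the $F_l$ with $l>n$ and $l\equiv n$.

*Proof.* Let $A_l$ be the real $S\times(2l+1)$ coefficient matrix of $F_l$. Let $B_{ll'}$ be the blocks of $q_n^\rho$, so that $G_n=\sum A_lB_{ll'}A_{l'}^\top$. Generically $B_{nn}$ is invertible. Put
$$U=\sum_{l>n}A_lB_{ln}B_{nn}^{-1},\qquad Z=A_n+U.$$
Completing the square shows that $G_n-ZB_{nn}Z^*$ does not involve $A_n$. So $U$ and $ZB_{nn}Z^*$ are known.

We claim that $[\operatorname{Re}Z,\operatorname{Im}Z]$ generically has full column rank $4n+2$. To see this, take $A_{n+2}$ injective, the higher $A_l$ zero, and $\rho=u+\varepsilon\theta$ with $\theta$ generic and odd. By Lemma 2, $\operatorname{Im}U$ has full column rank for small $\varepsilon\ne0$. The matrix $\operatorname{Re}Z$ can be chosen freely through $A_n$, and $S\ge4n+2$. This proves the claim.

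It follows that $ZB_{nn}Z^*$ has the same column space as $Z$, and that this space contains no nonzero real vector. Any other solution $A_n'$ gives $Z'=A_n'+U$ with the same column space. The real matrix $A_n'-A_n$ has its columns in that space, so it is zero.

Thus $A_n$ is the unique real matrix for which $A_n+U$ has its columns in the known space. ∎

## 6. Global uniqueness

**Proposition 8.** Let $L\ge4$ and $S\ge4L-2$, and let $(F,\rho)\in V^S\times\mathcal D_L$ be generic. Suppose $(F',\rho')\in V^S\times\mathcal D_L$ has the same matrices $G_n$. Then, after a rotation, $\rho'=\rho$ and $F'_l=\pm F_l$ for all $l\ge1$. The sign depends only on the parity of $l$.

*Proof.* The set where this fails is semialgebraic, by the Tarski–Seidenberg theorem. So it suffices to show that it has measure zero.

Fix generic values of $F$ and of $\rho_1,\dots,\rho_{2L-1}$. The conditions in Proposition 4 for $d=L-1$, in Lemma 5 for $d=L-1,L$, and in Lemma 7 do not involve $\rho_{2L}$. By Fubini's theorem, it suffices to prove the conclusion for almost every $\rho_{2L}$.

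*Step 1: a change of basis.* Let $d\in\{L-1,L\}$. Generically, the component $F_W:\mathbb R^S\to W_d$ is onto. Also $q_{d-2}^\rho$ is nondegenerate on $W_d$, and $q_d^\rho$ is nondegenerate on $H_d$, because both hold at $u$.

Comparing the rank and kernel of $G_{d-2}$ shows that $F'_W$ is onto and has the same kernel as $F_W$. So $F'_W=TF_W$ with $T\in GL(W_d)$. The same comparison for $G_d$ shows that $T$ preserves $H_{d-2}$. Let $T_d$ be the induced map on $H_d$. Then
$$T^*\tilde q^{\rho'}=\tilde q^\rho,\qquad T_d^*M(\rho')=M(\rho).\tag{10}$$

*Step 2: a finite list.* By Proposition 4 with $d=L-1$, we can rotate $(F',\rho')$ so that $\rho'_{\le2L-2}$ lies in a finite list. This list does not depend on $\rho_{2L}$.

Now take $d=L$. Both reduced forms in (10) are determined by moments of degree at most $2L-2$. By Lemma 5, each member of the list admits at most two maps $T$. So the pair $(\rho'_{\le2L-2},T)$ lies in a finite list that is independent of $\rho_{2L}$.

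*Step 3: varying $\rho_{2L}$.* Fix a pair in this list. The real part of the second equation in (10) says that
$$M(\rho_{2L})\in B_0+T_L^*\mathcal H,$$
where $B_0$ does not depend on $\rho_{2L}$. Unless $T_L^*\mathcal H=\mathcal H$, this confines $\rho_{2L}$ to a proper affine subspace.

Discard these finitely many subspaces. Lemma 6 now applies, and after another rotation $F'_L=cF_L$. Equality of $G_L$ and injectivity of $M$ give $c^2\rho'=\rho$. Evaluating at the constant function $1$ gives $c=\pm1$ and $\rho'=\rho$.

*Step 4: the remaining degrees.* With $\rho'=\rho$, Step 1 and Lemma 5 for $d=L-1$ give $F'_{L-1}=\pm F_{L-1}$. Changing the sign of a whole parity class of $F'$ leaves every $G_n$ unchanged. So we may take both signs to be positive. Lemma 7 then gives $F_n'=F_n$ for $n=L-2,\dots,1$. ∎

**Proof of Theorem A.**

(a) Apply Proposition 8. The constant term $F_0'$ is then fixed by the equality of $\mu$. This gives $F'=F^{a,b}$.

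(b) Suppose $a=-1$. Replacing a molecule by its mirror image and composing every pose with an in-plane half-turn leaves all images unchanged. So we may assume $F'=2\mu-F$. Then $\hat F'_R(n)=-\hat F_R(n)$ for $n\ne0$.

Both $F_L$ and $F_{L-1}$ are onto. Equality of second moments therefore shows that $\pi$ and $\pi'$ give the same integral to every function
$$R\mapsto\hat f_R(L)\,\hat g_R(1-L),\qquad f\in H_L,\ g\in H_{L-1}.$$
By (1) and (CG1), these span all the functions $\langle h,R\cdot Y_{k,1}\rangle$ with $h\in H_k$ and $1\le k\le2L-1$. The entries of $\hat F_R(1)$ lie in this span. Hence $\mathbb E_{\pi'}\hat F_R(1)=\mathbb E_\pi\hat F_R(1)$.

Equality of first moments gives $-\mathbb E_{\pi'}\hat F_R(1)=\mathbb E_\pi\hat F_R(1)$. So this expectation is zero, contrary to the hypothesis.

(c) For in-plane uniform $\pi$, the first two moments are equivalent to $\mu$ and the $G_n$. Passing to $F^{a,b}$ multiplies $\hat F_R(0)-\mu$ by a sign, and does the same to each $\hat F_R(n)$ with $n\ne0$. So the moments are unchanged.

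A rotation carrying one of the four molecules to another acts as $\pm I$ on $H_L$. This space has odd dimension, so the sign is $+$. The rotation is therefore the identity, and the orbits are distinct.

A tilt by $\alpha$ about $e_1$ replaces $x_\varphi$ by $(\cos\varphi,\cos\alpha\sin\varphi,\sin\alpha\sin\varphi)$. By the Funk–Hecke formula, the tilted mean image is
$$\sum_lP_l(\sin\alpha\sin\varphi)\,\rho(F_l).$$
This determines every $\rho(F_l)$. Generically $\rho(F_2)\ne0$ and $\rho(F_1)\ne0$, which forces $a=b=+1$. ∎

**Proof of Corollary B.** The conclusion of Proposition 8 is invariant under the action of $GL_S(\mathbb R)$ on the shells. This group is transitive on surjections $\mathbb R^S\to V$. So for generic $\rho$, the conclusion holds for every surjection, and so do (a) and (b).

Choose $(L+1)^2$ radii at which the shells form a basis of $V$, and add any one radius. On these shells, $F'$ is obtained from $F$ by a linear map $f\mapsto Q\cdot f^{a,b}$ of $V$. The basis shells determine this map. So it is the same for every added radius. ∎

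## 7. The algorithm

**Proof of Theorem C.** Now $S\ge\dim V_L$, so generically each parity part of $F$ is onto. Put
$$N_d=\{x\in\mathbb R^S:F_lx=0\text{ for all }l>d,\ l\equiv d\}.$$
Generically each $q_n^\rho$ is nondegenerate on the degrees it sees. So $N_d=\ker G_{d+2}\cap\mathbb R^S$ for $-2\le d\le L-2$, and these spaces can be computed. Also $N_{L-1}=N_L=\mathbb R^S$.

The map $F$ induces isomorphisms
$$N_4/N_{-2}\cong V_4,\qquad N_3/N_{-1}\cong V_3,\qquad N_d/N_{d-4}\cong W_d .$$
The algorithm has three stages.

1. *Base.* The first two quotients, with the forms induced by the $G_n$, give an instance with $L=4$, $S=25$ and $F$ bijective. Find any real solution of this fixed-size polynomial system [6]. By the proof of Corollary B, it gives $\rho_{\le8}$ up to rotation. Fix this rotation.

2. *Upward pass.* For $d=5,\dots,L$, the moments $\rho_{\le2d-2}$ are known. So $\Omega$ and $\Pi$ are known on $W_d$. Build the corresponding operators $\Omega_G,\Pi_G$ on $N_d/N_{d-4}$ from $G_d$, $G_{d-2}$ and the subspace $N_{d-2}/N_{d-4}$. Solve the linear system
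$$T\Omega_G=\Omega T,\qquad T\Pi_G=\Pi T.$$
By Lemma 5, its solutions are the multiples of the isomorphism induced by $F$. The real part of the reduced form fixes the multiple up to sign. Then $G_d$ gives $M(\rho)$, and hence $\rho_{\le2d}$.

3. *Downward pass.* The linear system of stage 2, for $d=L-1$ and $d=L$, gives $F_{L-1}$ and $F_L$ up to sign. Lemma 7 gives the other $F_l$ with $l\ge1$. Finally, $\mu$ gives $F_0$.

All linear systems have size polynomial in $L$ and $S$. ∎

## 8. Sample complexity and sharpness

**Proof of Theorem D.**

*Upper bound.* The empirical mean and the empirical second moment minus $\sigma^2I$ have error $O_P(\sigma^2/\sqrt N)$. Let $(\hat F,\hat\pi)$ minimize the distance to them over the compact set of bounded molecules and pose laws. The moments of $(\hat F,\hat\pi)$ then have error of the same order.

By compactness and Theorem A(b), $(\hat F,\hat\rho)$ converges in probability to the union of the orbits of $(F,\rho)$ and $(F^{+,-},\rho)$.

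Consider a kernel vector of the differential of $(F,\rho)\mapsto(G_n)_n$. By Proposition 4 with $d=L$, we may subtract an infinitesimal rotation so that it vanishes on $\rho$ and on the parity class of $L$. By the case $d=L-1$, the remainder is an infinitesimal rotation fixing $\rho_{\le2L-2}$. For generic $\rho$, it is zero.

So the map is an immersion on a slice transverse to the orbit. Near the orbit, the distance to it is therefore at most a constant times the error in $(G_n)$. The same holds at the mirror image, which proves the rate.

*Lower bound.* With $\pi$ fixed, the mean image is linear in $F$. Its kernel has dimension at least $SL^2>3$. So some $F''\notin O(3)\cdot F$ near $F$ has the same mean image.

We use the standard moment-matching bound [3]. Let $X,X''$ be the noiseless images, centred at their common mean and bounded in norm by $B$. By Jensen's inequality, the density of $X+\sigma\xi$ is at least $e^{-B^2/2\sigma^2}$ times that of $\sigma\xi$. Expanding the Gaussian integrals gives
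$$\chi^2(X''+\sigma\xi\,\|\,X+\sigma\xi)\le e^{B^2/2\sigma^2}\sum_{j\ge2}\frac{\|\mathbb EX''^{\otimes j}-\mathbb EX^{\otimes j}\|^2}{j!\,\sigma^{2j}}=O(\sigma^{-4}).$$
If $N=o(\sigma^4)$, the total variation distance between the two samples tends to zero. ∎

For in-plane uniform $\pi$, the same bound applies to $F$ and its twin, with the sum starting at $j=3$. Without a tilt or prior knowledge, telling them apart needs at least order $\sigma^6$ images.

**Proof of Proposition E.**

(i) The data $\mu,G_0,\dots,G_L$ have at most $S+S(S+1)/2+LS^2$ real coordinates. So for $S\le L$, the fibre through a generic $F$ has dimension at least
$$S\Big((L+1)^2-LS-\frac{S+3}2\Big)\ge\frac{S(3L-1)}2>3.$$
It therefore meets infinitely many orbits.

(ii) By (P2), $q_1^\rho$ is real and symmetric. It is positive definite on $H_1$, since $\rho$ has a density. Let $p$ be the $q_1^\rho$-orthogonal projection of the odd part of $V$ onto $H_1$, extended by zero on the even part.

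For any isometry $O$ of $(H_1,q_1^\rho)$, put $T=I+(O-I)p$. Then $T$ preserves $q_{\pm1}^\rho$. The mean and the other forms do not see $H_1$. So $TF$ has the same first two moments as $F$.

For generic $F$, the maps $pF$ and $F_L$ are onto. Since $(TF)_L=F_L$, different choices of $O$ give different $SO(3)$-orbits. This is a three-parameter family, so it meets infinitely many $O(3)$-orbits. ∎
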